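\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rw}{\Rightarrow}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Dn}{\mathord{\Downarrow}}
\newcommand{\kto}{\rightharpoonup}
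\newcommand{\PRIEST}{\Q\text{-}\mathsf{Priest}}
\newcommand{\DIST}{\Q\text{-}\mathsf{CRegDist}}
\newcommand{\DLAT}{\Q\text{-}\mathsf{DLat}}
\newcommand{\DLATH}{\Q\text{-}\mathsf{DLat}_{\mathrm{hemi}}}
\DeclareMathOperator{\pt}{pt}

\title{Kleisli dualities for quantale-enriched modal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the monoidal duality between spectral relations and hemimorphisms of distributive lattices from the two-element chain to a large class of quantales. This class contains all finite commutative quantales, all continuous t-norms and the quantales of distance distribution functions. In the last two cases the duality covers all separated enriched compact Hausdorff spaces, and we give axioms for the dual algebras. Two counterexamples show that the duality does not extend unchanged to every completely distributive quantale with continuous multiplication.
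\end{abstract}

\maketitle

\section*{Introduction}

By results of \citet{Hal56} and \citet{CLP91}, the dualities of Stone and Priestley extend to continuous relations on one side and ``hemimorphisms'', maps preserving finite suprema, on the other. \citet{HN15} explain these results by means of the Vietoris monad. For the category $\mathsf{SpecRel}$ of spectral spaces and spectral relations, which is the Kleisli category of this monad, they prove that
\begin{itemize}
\item the functor $J:\mathsf{SpecRel}\to\mathsf{DLat}_{\bot,\vee}^\op$ is an equivalence, since it induces an isomorphism of monads;
\item $J$ takes the product of two spaces to a tensor product representing bimorphisms.
\end{itemize}
An abstract monoidal framework containing these facts was later given in \citep{LUM25}.

Ordered sets are categories enriched in the two-element quantale, and it is natural to ask for the same theorem over another quantale $\Q$. This programme is formulated in \citep{HN23}: the Kleisli category of the enriched Vietoris monad of \citep{Hof14} on $\Q$-enriched Priestley spaces should be dual to a category of ``$\Q$-enriched distributive lattices''. The closest results known to us concern continuous t-norms on $[0,1]$. In \citep{HN18} one finds dualities for ordered compact spaces and, for certain t-norms, a full embedding of the enriched Kleisli category into the dual of the category of finitely cocomplete $[0,1]$-categories. For the {\L}ukasiewicz t-norm, this embedding is restricted to functions in \citep{HN23}. It is also asked in \citep[before Definition 9.3]{HN18} whether every separated enriched compact Hausdorff space is Priestley. For the product t-norm this was recently confirmed by \citet{AH26}, who adapt an extension theorem of \citet{Mat00} and deduce that the dual of the category of separated metric compact Hausdorff spaces is a variety.

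In this paper we consider an arbitrary completely distributive quantale $\Q$ with continuous multiplication. We work with a direct translation of Priestley's separation axiom, which we call complete regularity, and obtain the following results.
\begin{itemize}
\item For every such $\Q$, continuous distributors between completely regular spaces correspond bijectively to continuous, finitely cocontinuous maps, and the product of spaces represents bimorphisms (Theorems \ref{thm:ff} and \ref{thm:tensor}).
\item We call $\Q$ admissible if all Priestley spaces are completely regular. This includes all path-connected and all totally disconnected quantales, and we determine exactly which metrisable quantales are admissible. If $\Q$ is path-connected, then every separated space is Priestley (Theorem \ref{thm:adm}). This answers the question above for all continuous t-norms.
\item For admissible $\Q$, the Kleisli category is monoidally dual to a category of $\Q$-distributive lattices (Theorems \ref{thm:main} and \ref{thm:monoidal}). We axiomatise these algebras when the unit of $\Q$ is the top element and is join-irreducible (Theorem \ref{thm:axioms}).
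\item Continuity of the morphisms on the algebraic side is automatic for finite quantales, continuous t-norms and distance distribution functions (Theorem \ref{thm:auto}).
\end{itemize}
The case $\Q=2$ gives back the two statements of \citep{HN15} recalled above. In general, neither admissibility nor continuity can simply be omitted (Examples \ref{ex:notfaithful} and \ref{ex:notfull}). The points which remain open are listed in Remark \ref{rem:open}.

\section{Quantales and semicontinuous maps}

In this section we fix our notation and collect the topological facts used later. For background on completely distributive lattices we refer to \citep{Ran53} and \citep{GHK03}.

\begin{assumption}\label{ass:Q}
Throughout, $\Q=(\Q,\otimes,k)$ is a commutative and unital quantale with at least two elements, and $\hom(u,-)$ denotes the right adjoint of $u\otimes-$. We assume that the lattice $\Q$ is completely distributive and that $\otimes$ is continuous with respect to the interval topology.
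\end{assumption}

Let $\Lambda$ be the set of all maps $\lambda:\Q\to[0,1]$ preserving all suprema and all infima. By complete distributivity, $u\le v$ if and only if $\lambda u\le\lambda v$ for all $\lambda\in\Lambda$, and $\Lambda$ identifies $\Q$ with a closed subspace of $[0,1]^\Lambda$. We use the following consequences freely.
\begin{itemize}
\item The operations $\vee$ and $\wedge$ are continuous, and the interior of a down-set is a down-set. A codirected family converges to its infimum; hence $\otimes$ and $\vee$ preserve codirected infima. The dual statements hold as well.
\item The sets $\{(u,v)\mid |\lambda u-\lambda v|\le\eps\text{ for all }\lambda\in\Lambda_0\}$, with $\Lambda_0\subseteq\Lambda$ finite and $\eps>0$, form a basis of the uniformity of $\Q$. These \df{basic entourages} are closed under arbitrary suprema in $\Q\times\Q$.
\item Write $u\prec w$ if $\dn w$ is a neighbourhood of $u$. Then $\{w\mid u\prec w\}$ is a filter with infimum $u$, since $\lambda u<t$ implies $u\prec\bigvee\{v\mid\lambda v\le t\}$. Dually, $u$ is the supremum of those $w$ for which $\up w$ is a neighbourhood of $u$.
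\end{itemize}

A map $g:X\to\Q$ on a topological space is \df{upper semicontinuous} (usc) if all $\lambda g$ are so. Equivalently, preimages of open down-sets are open; equivalently, preimages of the sets $\up u$ are closed. Usc maps are closed under arbitrary infima, finite suprema and $\otimes$. Unless stated otherwise, sets of $\Q$-valued maps carry the uniformity of uniform convergence. For $\psi,\varphi:X\to\Q$ we put
\[
\langle\psi,\varphi\rangle=\bigvee_{x\in X}\psi(x)\otimes\varphi(x).
\]

\begin{lemma}\label{lem:dini}
Let $X$ be a compact Hausdorff space.
\begin{enumerate}
\item If $g:Y\times X\to\Q$ is usc, then so is $y\mapsto\bigvee_x g(y,x)$.
\item If $(g_i)$ is a codirected family of usc maps $X\to\Q$ with pointwise infimum $g$, then $\bigvee_x g(x)=\bigwedge_i\bigvee_x g_i(x)$.
\item If, moreover, $g\le h$ with $h$ continuous, then $h\vee g_i$ converges uniformly to $h$.
\item The family of all maps $\langle-,\varphi\rangle:\Q^X\to\Q$, with $\varphi\in\Q^X$, is uniformly equicontinuous.
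\end{enumerate}
\end{lemma}
\begin{proof}
Composing with $\lambda\in\Lambda$ reduces (1)--(3) to the familiar statements for real functions. For (4), let $E$ be a basic entourage. Since $\otimes$ is uniformly continuous, there is an entourage $E'$ with $(u\otimes w,v\otimes w)\in E$ for all $(u,v)\in E'$ and $w\in\Q$. Now use that $E$ is closed under suprema.
\end{proof}

\begin{examples}\label{ex:Q}
\begin{enumerate}
\item Every non-trivial commutative unital quantale on a finite distributive lattice satisfies Assumption \ref{ass:Q}. These are the finite quantales meant in this paper.
\item A \df{continuous t-norm} is a continuous quantale structure on $[0,1]$ with $k=1$. The product, the {\L}ukasiewicz t-norm and the minimum describe metric, bounded metric and ultrametric spaces respectively. By \citep{MS57}, $\beta\otimes v=\beta\wedge v$ whenever $\beta$ is idempotent, and every non-idempotent element lies strictly between idempotents $\alpha<\beta$ such that $[\alpha,\beta]$ is isomorphic to $[0,1]$ with the product or the {\L}ukasiewicz t-norm.
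\item Let $*$ be a continuous t-norm. The quantale $\Delta$ of \df{distance distribution functions} consists of all $u:[0,\infty]\to[0,1]$ with $u(s)=\bigvee_{s'<s}u(s')$, ordered pointwise, with
\[
(u\otimes v)(s)=\bigvee_{s_1+s_2\le s}u(s_1)*v(s_2).
\]
It describes probabilistic metric spaces. The lattice $\Delta$ is completely distributive (see \citep{HR18}). The topology of weak convergence is compact and metrisable and makes $\otimes$ continuous \citep[Chapters 4 and 7]{SS83}; since the order is closed, it is the interval topology. For $\delta<\infty$, let $\sigma_{\delta,p}$ have value $0$ on $[0,\delta]$ and $p$ elsewhere. Every element of $\Delta$ is a supremum of such step functions, $k=\sigma_{0,1}=\top$, and $(\sigma_{\delta,p}\otimes v)(s)$ is $p*v(s-\delta)$ for $s>\delta$ and $0$ otherwise. The paths $p\mapsto\sigma_{0,p}\otimes v$ show that $\Delta$ is path-connected.
\end{enumerate}
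\end{examples}

\section{Enriched compact spaces, Priestley spaces, and completely regular spaces}

We now introduce the spaces which appear in our dualities and compare two separation axioms for them. More information on the first two classes of spaces can be found in \citep{HR18} and \citep{HN23}.

A \df{$\Q$-space} (or $\Q$-categorical compact Hausdorff space) is a compact Hausdorff space $X$ with a usc map $a:X\times X\to\Q$ satisfying $k\le a(x,x)$ and $a(x,y)\otimes a(y,z)\le a(x,z)$. It is \df{separated} if $k\le a(x,y)\wedge a(y,x)$ implies $x=y$. A morphism $f:(X,a)\to(Y,b)$ is a continuous map with $a(x,x')\le b(fx,fx')$. We write $\Q^\op$ for the $\Q$-space $\Q$ with $a(u,v)=\hom(v,u)$. Its powers $(\Q^\op)^I$ carry the product topology and the infimum of the coordinate structures.

A \df{presheaf} on $X$ is a map $\psi:X\to\Q$ with $a(y,x)\otimes\psi(x)\le\psi(y)$. The set $CX$ of continuous presheaves is the set of morphisms $X\to\Q^\op$. It is closed under uniform limits, finite suprema, finite infima and the operations $u\otimes-$. In particular, $M=C(\Q^\op)$ is the monoid of those continuous monotone maps $f:\Q\to\Q$ which satisfy $s\otimes f(v)\le f(s\otimes v)$, and $M$ acts on $CX$ by composition. For $x\in X$ we consider the filter
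\[
N_x=\{n\in CX\mid k\le n\text{ on some neighbourhood of }x\}.
\]
Note that $a(-,x)\le n$ for all $n\in N_x$. For $u\in\Q$, the notation $N_u\subseteq M$ refers to the space $\Q^\op$.

\begin{definition}
A $\Q$-space $X$ is \df{Priestley} if it is separated and
\[
a(y,x)=\bigwedge_{\psi\in CX}\hom(\psi(x),\psi(y))
\]
for all $x,y\in X$; that is, if it is isomorphic to a closed subspace of a power of $\Q^\op$. It is \df{completely regular} if $a(-,x)$ is the pointwise infimum of $N_x$, for every $x\in X$. The quantale $\Q$ is \df{admissible} if $\Q^\op$ is completely regular, that is, if $\hom(u,v)=\bigwedge_{f\in N_u}f(v)$ for all $u,v\in\Q$.
\end{definition}

We denote the category of Priestley spaces and morphisms by $\PRIEST$.

\begin{proposition}\label{prop:priest}
Every separated completely regular space is Priestley. The converse holds if and only if $\Q$ is admissible.
\end{proposition}
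\begin{proof}
For $n\in N_x$ we have $\hom(n(x),n(y))\le n(y)$, which gives the first claim. The space $\Q^\op$ is Priestley, so admissibility is necessary for the converse. It is sufficient because $f\psi\in N_x$ for all $\psi\in CX$ and $f\in N_{\psi(x)}$.
\end{proof}

To produce continuous presheaves we follow the pattern of the lemmas of Urysohn and \citet{Nac65}, with a path in $\Q$ playing the role of the unit interval. For $g,h:X\to\Q$ with $g$ usc, we write $g\lhd h$ if for every $x\in X$ there is some $w\succ g(x)$ such that $w\le h$ on a neighbourhood of $x$. In this case also $g\le w$ on a neighbourhood of $x$. Clearly, $g\lhd h$ and $g\lhd h'$ imply $g\lhd h\wedge h'$.

\begin{lemma}\label{lem:interpol}
Let $\chi$ be a usc presheaf on a $\Q$-space $X$.
\begin{enumerate}
\item The usc presheaves $\chi'$ with $\chi\lhd\chi'$ form a codirected set with infimum $\chi$.
\item If $\chi\lhd h$, then $\chi\lhd\chi'\lhd h$ for some usc presheaf $\chi'$.
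\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set in question is closed under finite infima, and so is the set $H$ of all usc maps $h$ with $\chi\lhd h$. Given $x\in X$ and $w\succ\chi(x)$, choose an open neighbourhood $U$ of $x$ with $\chi(y)\prec w$ for all $y\in\overline{U}$. The map with value $w$ on $U$ and $\top$ elsewhere belongs to $H$. Hence $\bigwedge H=\chi$. For $h\in H$, the map $\hat h(x)=\bigvee_y a(x,y)\otimes h(y)$ is a usc presheaf above $h$, and Lemma \ref{lem:dini}(2) gives
\[
\bigwedge_{h\in H}\hat h(x)=\bigvee_y a(x,y)\otimes\chi(y)=\chi(x).
\]

(2) For each $x$ choose $w_x\succ\chi(x)$ with $w_x\le h$ near $x$. By (1), there is a usc presheaf $\chi_x$ with $\chi\lhd\chi_x$ and $\chi_x(x)\prec w_x$. Then $\chi_x(y)\prec w_x\le h(y)$ for all $y$ in some open neighbourhood of $x$. Finitely many of these neighbourhoods cover $X$, and we let $\chi'$ be the infimum of the corresponding $\chi_x$.
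\end{proof}

\begin{lemma}\label{lem:urysohn}
Let $\gamma:[0,1]\to\dn k$ be continuous with $\gamma(0)=k$. Let $X$ be a $\Q$-space, $x\in X$, $\chi$ a usc presheaf with $a(-,x)\lhd\chi$, and $\theta\in CX$ with $\gamma(1)\otimes\chi\le\theta$. Then there is some $n\in N_x$ with $n\le\chi\vee\theta$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:interpol}(2), there are usc presheaves $\chi_r$, indexed by the dyadic rationals $r\in[0,1]$, with $a(-,x)\lhd\chi_0$, $\chi_1=\chi$, and $\chi_r\lhd\chi_{r'}$ for $r<r'$. We put
\[
n=\theta\vee\bigvee_r\gamma(r)\otimes\chi_r.
\]
This is a presheaf with $\chi_0\le n\le\chi\vee\theta$; in particular, $k\le n$ near $x$. It remains to prove continuity.

Fix $\lambda\in\Lambda$ and $\eps>0$. Choose $\delta=2^{-m}$ such that $|\lambda(\gamma(r)\otimes v)-\lambda(\gamma(r')\otimes v)|\le\eps$ for all $v\in\Q$ and $|r-r'|\le2\delta$. Every point of $X$ has a neighbourhood $U$ such that, for all $y,z\in U$ and $0\le i<2^m$,
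\[
\chi_{i\delta}(y)\le\chi_{(i+1)\delta}(z)\qquad\text{and}\qquad\lambda\theta(y)\le\lambda\theta(z)+\eps.
\]
Let $y,z\in U$. If $r\le1-\delta$, take the least $i$ with $r\le i\delta$ and put $r'=(i+1)\delta$. Then
\[
\lambda(\gamma(r)\otimes\chi_r(y))\le\lambda(\gamma(r')\otimes\chi_{r'}(z))+\eps\le\lambda n(z)+\eps.
\]
If $r>1-\delta$, then
\[
\lambda(\gamma(r)\otimes\chi_r(y))\le\lambda(\gamma(1)\otimes\chi(y))+\eps\le\lambda\theta(y)+\eps\le\lambda n(z)+2\eps.
\]
Hence $\lambda n(y)\le\lambda n(z)+2\eps$ for all $y,z\in U$, and $n$ is continuous.
\end{proof}

Let $K$ be the connected component of $k$ in $\Q$. The sets $K\wedge K$ and $K\otimes K$ are connected and contain $k$, hence they are contained in $K$. Since $K$ is closed, it has a least element $e$; moreover, $e\le k$ and $e\otimes e=e$.

\begin{theorem}\label{thm:adm}
\begin{enumerate}
\item If $\Q$ is path-connected, then every $\Q$-space is completely regular, and therefore every separated $\Q$-space is Priestley. If every separated $\Q$-space is completely regular, then $\Q$ is connected.
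\item If $\Q$ is admissible, then $e\otimes\Q$ is totally disconnected. The converse holds provided that there is a path from $k$ to $e$. In particular, every totally disconnected $\Q$ is admissible.
\item Let $\Q$ be metrisable. Then $\Q$ is admissible if and only if $e\otimes\Q$ is totally disconnected, and all $\Q$-spaces are completely regular if and only if $\Q$ is connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Replacing $\gamma$ by $k\wedge\gamma$, we may assume that any path $\gamma$ from $k$ to $e$ lies in $\dn k$.

(1) If $\Q$ is path-connected, then $e=\bot$, and the claim follows from Lemma \ref{lem:urysohn} with $\theta=\bot$ and Lemma \ref{lem:interpol}(1). For the second claim, consider $X=[0,1]$ with $a$ equal to $k$ on the diagonal and to $\bot$ elsewhere. For $n\in N_0$, the path $k\wedge n$ starts at $k$, so $e\le n(1)$. If $X$ is completely regular, it follows that $e=\bot$. Then the connected set $v\otimes K$ contains $v$ and $\bot$, for every $v\in\Q$.

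(2) Put $W=e\otimes\Q$. Let $\Q$ be admissible and let $u,v$ belong to a connected subset of $W$. For $f\in N_u$ we have $k\wedge f(u)=k$, hence $k\wedge f(v)\in K$ and $e\le f(v)$. Therefore $e\le\hom(u,v)$, that is, $u=e\otimes u\le v$. By symmetry, $u=v$.

Assume now that $W$ is totally disconnected and that $k$ and $e$ are joined by a path. The set $W$ is compact and closed under finite suprema and all $s\otimes-$. By a congruence we mean an open equivalence relation on $W$ compatible with these operations. As in \citep{Num57}, every open equivalence relation $R_0$ contains a congruence, namely
\[
\{(w,w')\mid((s\otimes w)\vee t,(s\otimes w')\vee t)\in R_0\text{ for all }s\in\Q,\ t\in W\},
\]
which is open since $\Q\times W$ is compact. For a congruence $R$, the class of $w$ is closed and directed, so it has a largest element $c_R(w)$. The map $c_R$ is a locally constant closure operator with $s\otimes c_R(w)\le c_R(s\otimes w)$. Since the congruence classes of $w$ form a neighbourhood basis, $(c_R(w))_R$ is codirected with infimum $w$.

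Fix $u\in\Q$ and put $g_R(v)=\hom(e\otimes u,c_R(e\otimes v))$. Then $g_R$ is locally constant and belongs to $M$. The set
\[
\dn g_R(v)=\{s\in\Q\mid c_R(s\otimes e\otimes u)\le c_R(e\otimes v)\}
\]
is open and contains $\hom(u,v)$, hence $\hom(u,-)\lhd g_R$. Let $\chi$ be a usc presheaf on $\Q^\op$ with $\hom(u,-)\lhd\chi$. Lemma \ref{lem:urysohn}, applied to $\chi\wedge g_R$ and $\theta=e\otimes g_R$, provides some $n\in N_u$ with $n\le\chi\vee(e\otimes g_R)$. Taking the infimum over $\chi$ and $R$, we obtain
\[
\bigwedge_{n\in N_u}n(v)\le\hom(u,v)\vee\bigl(e\otimes\hom(e\otimes u,e\otimes v)\bigr)=\hom(u,v).
\]

(3) If $e\le u<v\le k$, then $(K\vee u)\wedge v$ is a connected subset of $[u,v]$ containing $u$ and $v$, so some element lies strictly between them. A maximal chain in $[e,k]$ is therefore densely ordered. It is also compact and metrisable, hence an arc or a point. This gives a path $\gamma$ from $k$ to $e$. If $\Q$ is connected, then $e=\bot$ and the paths $v\otimes\gamma$ show that $\Q$ is path-connected. Now apply (1) and (2).
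\end{proof}

\section{Continuous distributors and hemimorphisms}

Following \citep{HN15}, we compare the Vietoris construction with the double dual by a map $j$. Its invertibility is a representation theorem of Riesz type. For real functions on spaces without enrichment, such theorems are well known in idempotent analysis (see \citep{KM97} and, for t-norms, \citep{Rad23}), from where we borrow the idea of a density.

For a $\Q$-space $X$, let $VX$ be the set of all usc maps $\varphi:X\to\Q$ with $\varphi(x)\otimes a(x,y)\le\varphi(y)$, and put $j_X(\varphi)=\langle-,\varphi\rangle:CX\to\Q$. A map $CY\to CX$ is \df{finitely cocontinuous} if it preserves finite suprema and all operations $u\otimes-$, and it is a \df{hemimorphism} if it is also continuous. This applies in particular to maps into $\Q=C1$, where $1$ is the one-point space with structure $k$.

\begin{proposition}\label{prop:riesz}
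Let $X$ be completely regular and let $\Phi:CX\to\Q$ be finitely cocontinuous. Define the \df{density} of $\Phi$ by $\varphi(x)=\bigwedge_{n\in N_x}\Phi(n)$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $\Phi=j_X(\varphi')$ for some $\varphi'\in VX$.
\item[(ii)] $\Phi$ is a hemimorphism.
\item[(iii)] $\psi(x)\otimes\varphi(x)\le\Phi(\psi)$ for all $\psi\in CX$ and $x\in X$.
\end{enumerate}
In this case $\varphi'=\varphi$. Hence $j_X$ is an order isomorphism onto the set of hemimorphisms $CX\to\Q$.
\end{proposition}
\begin{proof}
Assume (i). Then (ii) holds by Lemma \ref{lem:dini}(4), and Lemma \ref{lem:dini}(2) gives
\[
\varphi(x)=\bigwedge_{n\in N_x}\bigvee_y n(y)\otimes\varphi'(y)=\bigvee_y a(y,x)\otimes\varphi'(y)=\varphi'(x).
\]

Assume (ii). The family $(\psi(x)\otimes n)_{n\in N_x}$ has infimum $\psi(x)\otimes a(-,x)\le\psi$, so $\psi\vee(\psi(x)\otimes n)$ converges uniformly to $\psi$. Applying $\Phi$ yields $\Phi(\psi)=\Phi(\psi)\vee(\psi(x)\otimes\varphi(x))$, which is (iii).

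Assume (iii). The map $\varphi$ is usc because each $n\in N_x$ belongs to $N_y$ for all $y$ near $x$. For $x,y\in X$ and $n\in N_y$ we have $a(x,y)\otimes\varphi(x)\le n(x)\otimes\varphi(x)\le\Phi(n)$, hence $\varphi\in VX$. By (iii), $\langle\psi,\varphi\rangle\le\Phi(\psi)$. For the reverse inequality, let $t\succ\langle\psi,\varphi\rangle$. For each $x$, the elements $w\otimes\Phi(n)$ with $w\succ\psi(x)$ and $n\in N_x$ form a codirected family with infimum $\psi(x)\otimes\varphi(x)\prec t$. So we can choose such $w_x$ and $n_x$ with $w_x\otimes\Phi(n_x)\le t$. Since $\psi\le w_x\otimes n_x$ near $x$, the map $\psi$ is below a finite supremum of maps $w_x\otimes n_x$. Therefore $\Phi(\psi)\le t$, and (i) follows.
\end{proof}

By Lemma \ref{lem:dini}(4), the hemimorphisms $CX\to\Q$ are uniformly equicontinuous. Consequently, a pointwise limit of hemimorphisms $CX\to\Q$ is a hemimorphism.

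\begin{definition}
A \df{continuous distributor} $r:X\kto Y$ is a map $r:X\times Y\to\Q$ such that $r(x,-)\in VY$ for all $x\in X$ and, for every $\psi\in CY$, the map
\[
Jr(\psi):X\to\Q,\quad x\mapsto\langle\psi,r(x,-)\rangle
\]
belongs to $CX$.
\end{definition}

\begin{theorem}\label{thm:ff}
Completely regular spaces and continuous distributors form a category $\DIST$, with identities $a:X\kto X$ and composition $(s\cdot r)(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$. The assignment $r\mapsto Jr$ is contravariantly functorial, and it is a bijection between continuous distributors $X\kto Y$ and hemimorphisms $CY\to CX$.
\end{theorem}
\begin{proof}
Each $Jr$ is a hemimorphism by Lemma \ref{lem:dini}(4). Given a hemimorphism $H:CY\to CX$, Proposition \ref{prop:riesz} provides for each $x\in X$ a unique $r(x,-)\in VY$ with $H(\psi)(x)=\langle\psi,r(x,-)\rangle$ for all $\psi$. This establishes the bijection.

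For $s:Y\kto Z$ we have $s(y,z)=\bigwedge_{n\in N_z}Js(n)(y)$. Since $Js(n)$ is continuous and each $n\in N_z$ belongs to $N_{z'}$ for all $z'$ near $z$, the map $s$ is usc on $Y\times Z$. By Lemma \ref{lem:dini}(1), $(s\cdot r)(x,-)\in VZ$. Interchanging suprema gives $J(s\cdot r)=Jr\cdot Js$, and $Ja$ is the identity. The remaining claims follow.
\end{proof}

Let now $\Q$ be admissible and let $X$ be Priestley. The image of $j_X$ is closed in $(\Q^\op)^{CX}$, and this makes $VX$ a Priestley space. Its structure is $(\varphi,\varphi')\mapsto\bigwedge_x\hom(\varphi'(x),\varphi(x))$, because $u\otimes j_X(\varphi')\le j_X(\varphi)$ if and only if $u\otimes\varphi'\le\varphi$. By construction, the morphisms $X\to VY$ are exactly the continuous distributors $r:X\kto Y$. Each of them extends to
\[
VX\to VY,\quad\varphi\mapsto\bigvee_x\varphi(x)\otimes r(x,-),
\]
which is a morphism since it corresponds to $\Phi\mapsto\Phi\cdot Jr$. Together with the units $x\mapsto a(x,-)$, these extensions define the \df{enriched Vietoris monad} $\mV$ on $\PRIEST$. Its Kleisli category $\PRIEST_\mV$ is the full subcategory of $\DIST$ defined by the Priestley spaces.

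\begin{remark}
In \citep{Hof14,HN18} the compact Hausdorff topology of $VX$ is introduced differently. It makes the maps $\langle\psi,-\rangle$ continuous, and these separate points by Proposition \ref{prop:riesz}; hence it agrees with ours. For $\Q=2$, the elements of $CX$ are the clopen down-sets and those of $VX$ the closed up-sets, and $\PRIEST_\mV$ is the category $\mathsf{SpecRel}$.
\end{remark}

For the quantales of Examples \ref{ex:Q}, hemimorphisms can be defined without reference to topology.

\begin{theorem}\label{thm:auto}
Assume that one of the following conditions holds.
\begin{enumerate}
\item All maps $\hom(w,-)$ are continuous; for instance, $\Q$ is finite.
\item $\Q$ is $[0,1]$ with a continuous t-norm.
\item $\Q=\Delta$, for a continuous t-norm $*$.
\end{enumerate}
Then $\Q$ is admissible and, for completely regular $X$ and $Y$, every finitely cocontinuous map $CY\to CX$ is a hemimorphism.
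\end{theorem}
\begin{proof}
By equicontinuity, it suffices to consider a finitely cocontinuous map $\Phi:CY\to\Q$. Let $\varphi$ be its density, let $\psi\in CY$ and $y\in Y$, and put $u=\psi(y)$ and $r=\varphi(y)$. By Proposition \ref{prop:riesz}, we have to show $u\otimes r\le\Phi(\psi)$. For $f\in N_u$ we have $f\psi\in N_y$ and thus $r\le\Phi(f\psi)$. Hence, for $f\in N_u$ and $w,t\in\Q$,
\begin{equation}\label{eq:test}
\bigl(\forall v\in\Q\,.\,w\otimes f(v)\le v\vee(t\otimes\top)\bigr)\;\Rw\;w\otimes r\le\Phi(\psi)\vee(t\otimes\top).
\end{equation}

(1) If $\up w$ is a neighbourhood of $u$, then $f=\hom(w,-)\in N_u$. Since $u$ is the supremum of these $w$, this shows that $\Q$ is admissible, and \eqref{eq:test} with $t=\bot$ gives $u\otimes r\le\Phi(\psi)$.

(2) Here and in (3), $\Q$ is admissible by Theorem \ref{thm:adm}(1). In view of \eqref{eq:test}, it is enough to prove the following claim.
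\begin{itemize}
\item[($\dagger$)] For all $u,r,t_0\in[0,1]$ with $t_0<u\otimes r$ there are $w,t\in[0,1]$ and $f\in N_u$ such that $t_0\le t<w\otimes r$ and $w\otimes f(v)\le v\vee t$ for all $v$.
\end{itemize}

Suppose first that all elements of $]t_0,u\otimes r[$ are idempotent. Take $t=t_0<w<w'<u\otimes r$. Let $f$ be the continuous map which is the identity on $[0,w]$, linear on $[w,w']$ and equal to $1$ on $[w',1]$. The inequality $s\otimes f(v)\le f(s\otimes v)$ is clear for $v\le w$. For $v>w$, the element $v'=v\wedge w'$ is idempotent and $f(v')=f(v)$, so
\[
f(s\otimes v)\ge f(s\wedge v')\ge s\wedge f(v)\ge s\otimes f(v).
\]
Thus $f\in N_u$. Moreover, $w\otimes r=w>t$ and $w\otimes f(v)\le v$ for all $v$.

Otherwise, pick a non-idempotent $p\in\,]t_0,u\otimes r[$, and idempotents $\alpha<p<\beta$ as in Examples \ref{ex:Q}(2). By continuity, $w\otimes r=p$ for some $w<u$. Replacing $w$ by $w\otimes\beta$, we may assume $w\le\beta$; then $p\le w<\beta$ because $\beta\otimes r=\beta\wedge r>p$. Choose $u'$ and $t$ with $w<u'<u\wedge\beta$ and $t_0\vee\alpha<t<p$. Let $v\in[0,1]$ and $s=\hom(u',v)$. If $w\otimes s>\alpha$, then $w\otimes s<u'\otimes s\le v$. Indeed, for $s\ge\beta$ the strict inequality reads $w<u'$, and for $\alpha<s<\beta$ it is a property of the product and of the {\L}ukasiewicz t-norm. It follows that $w\otimes\hom(u',v)<v\vee t$ for all $v$. By admissibility, the open sets $\{v\mid w\otimes f(v)<v\vee t\}$ with $f\in N_{u'}$ form a directed cover of $[0,1]$, so one of them equals $[0,1]$. Since $N_{u'}\subseteq N_u$, this proves ($\dagger$).

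(3) Let $\sigma_{\delta,p}\le u$, $\sigma_{\delta',p'}\le r$, $\delta<\delta_1<\infty$ and $0\le t_0<p*p'$. Applying ($\dagger$) to $p,p',t_0$ in $([0,1],*)$ gives $w,t$ and $g\in N_p$. Define $f:\Delta\to\Delta$ by
\[
f(v)(0)=0\qquad\text{and}\qquad f(v)(s)=g(v(s+\delta_1))\quad\text{for }s>0.
\]
This map is monotone and preserves weak convergence. From $q*g(z)\le g(q*z)$ we obtain $\sigma_{\eta,q}\otimes f(v)\le f(\sigma_{\eta,q}\otimes v)$ for all step functions, hence $f\in M$. There is some $p_0<p$ with $g=1$ on $[p_0,1]$, so $f=k$ on the neighbourhood $\{v\mid v(\delta_1)>p_0\}$ of $u$. Thus $f\in N_u$. Finally, $\sigma_{\delta_1,w}\otimes f(v)\le v\vee\sigma_{0,t}$ for all $v$, and \eqref{eq:test} yields
\[
\sigma_{\delta_1+\delta',\,w*p'}\le\Phi(\psi)\vee\sigma_{0,t}.
\]
As $w*p'>t\ge t_0$, this implies $\sigma_{\delta_1+\delta',t_0}\le\Phi(\psi)$. The supremum of all these step functions is $u\otimes r$.
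\end{proof}

One might hope that, for every $\Q$, continuous distributors between Priestley spaces correspond bijectively to finitely cocontinuous maps. Both injectivity and surjectivity can fail.

\begin{example}\label{ex:notfaithful}
Let $\Q=[0,1]\cup\{2\}$ with $\otimes=\wedge$; by Theorem \ref{thm:adm}, this quantale is not admissible. The subspace $X=[0,1]$ of $\Q^\op$ is Priestley. Since $X$ is connected, every $\psi\in CX$ is either constant with value $2$ or takes its values in $[0,1]$. The elements $\varphi_y=1\vee a(y,-)$ of $VX$, for $y\in X$, are pairwise different, but $\langle\psi,\varphi_y\rangle=\bigvee_x\psi(x)$ does not depend on $y$. Hence $j_X$ is not injective.
\end{example}

\begin{example}\label{ex:notfull}
We construct a metrisable and path-connected $\Q$ together with a finitely cocontinuous map $M\to\Q$ which is not a hemimorphism.

Let $P_0=\{0<1\}$. Obtain the ordered set $P_{m+1}$ from $P_m$ by adding, for each pair $y<z$ in $P_m$, a new element $s$, and taking the order generated by $y<s<z$. In $P_{m+1}$, the elements strictly below $s$ are those $\le y$, and the elements strictly above $s$ are those $\ge z$. Put $P=\bigcup_mP_m$. By induction, for all $t\in P$ and all $m$ there is a least element of $P_m$ above $t$.

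For $S\subseteq P$ put $\Dn S=\{y\mid y<z\text{ for some }z\in S\}$, and let $\Q=\{v\subseteq P\mid v=\Dn v\}$ with $\otimes=\wedge$. Suprema in $\Q$ are unions, and $\bigwedge_iv_i=\Dn\bigcap_iv_i$. Since $P$ is densely ordered, $\Dn$ is a complete lattice homomorphism from the down-sets of $P$ onto $\Q$. So $\Q$ is completely distributive, as in \citep{Ran53}. For each pair $y<z$, choose $\lambda\in\Lambda$ with $\lambda(\Dn z)>\lambda(\Dn(P\setminus\up y))$. If $v\not\le v'$, take $y\in v\setminus v'$ and $z\in v$ with $y<z$. Then the corresponding $\lambda$ separates $v$ and $v'$, and, if $v'<v$, the element $v'\cup\Dn z$ lies strictly between them. Hence $\Q$ is metrisable and densely ordered. As in the proof of Theorem \ref{thm:adm}(3), it is path-connected.

For $h\in M$ we put
\[
\Psi(h)=\bigcup_{v\in\Q}\bigl(h(v)\setminus v\bigr).
\]
We claim that, if $y<z\in\Psi(h)$, then there are $s\in P$ and $v'\in\Q$ with
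\begin{equation}\label{eq:branch}
y<s<z,\qquad\Dn s\subseteq h(v')\qquad\text{and}\qquad y\notin v'.
\end{equation}
Let $z\in h(v)\setminus v$. Since $h$ preserves directed suprema, $z\in h(\Dn F)$ for some finite $F\subseteq v$, and no element of $F$ is above $z$. Choose $m$ with $F\cup\{y,z\}\subseteq P_m$, let $s\in P_{m+1}$ be the new element for $y<z$, and put $v'=\Dn s\wedge\Dn F$. Then $h(v')\ge\Dn s\wedge h(\Dn F)=\Dn s$. If $t$ is below $s$ and below an element of $F$, then so is the least element $t'\ge t$ of $P_{m+1}$. Hence $t'\ne s$, and therefore $t\le t'\le y$. This shows $y\notin v'$.

The inclusion $\Psi(h)\subseteq\Dn\Psi(h)$ is clear and \eqref{eq:branch} gives the other one, so $\Psi(h)\in\Q$. Evidently $\Psi$ preserves finite suprema and $\Psi(c\wedge h)\le c\wedge\Psi(h)$ for all $c\in\Q$. If $y<z\in c\cap\Psi(h)$, then \eqref{eq:branch} gives $y\in\Dn s\subseteq c\wedge h(v')$ and $y\notin v'$, so $y\in\Psi(c\wedge h)$. Thus $\Psi$ is finitely cocontinuous.

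Now take $0<z<1$ in $P$ and $u=\Dn z\ne\varnothing$. Every $n\in N_u$ satisfies $z\in n(u)\setminus u$, hence $u\le\Psi(n)$. So the density of $\Psi$ at $u$ is at least $u$, whereas $\Psi(1_\Q)=\varnothing$. Condition (iii) of Proposition \ref{prop:riesz} fails.
\end{example}

\section{Enriched Kleisli dualities}

To turn Theorem \ref{thm:ff} into a duality, we have to identify the algebras $CX$. We first do so by means of homomorphisms into $\Q$, as is done for the algebraic categories in \citep{HN15}, and then replace this description by axioms. Both rest on a lemma of Stone--Weierstra{\ss} type.

\begin{lemma}\label{lem:SW}
Let $X$ be a $\Q$-space and, for each $x\in X$, let $B_x\subseteq N_x$ be codirected with pointwise infimum $a(-,x)$. Then the finite suprema of maps $w\otimes n$, with $w\in\Q$ and $n\in\bigcup_xB_x$, are dense in $CX$.
\end{lemma}
\begin{proof}
Let $\psi\in CX$ and let $E$ be a basic entourage. For each $x$, the maps $w\otimes n$ with $w\succ\psi(x)$ and $n\in B_x$ form a codirected family with infimum $\psi(x)\otimes a(-,x)\le\psi$. By Lemma \ref{lem:dini}(3), it contains some $\theta_x$ such that $\psi\vee\theta_x$ is everywhere $E$-close to $\psi$. Since $\psi\le\theta_x$ near $x$, there are $x_1,\dots,x_m$ with $\psi\le\bigvee_i\theta_{x_i}$. Then $\bigvee_i\theta_{x_i}=\bigvee_i(\psi\vee\theta_{x_i})$ is $E$-close to $\psi$.
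\end{proof}

\begin{assumption}
For the rest of this section, $\Q$ is admissible. We fix a set $\Sigma\subseteq M$ which contains all maps $u\otimes-$, is closed under composition, finite suprema and finite infima, and satisfies
\[
\hom(u,v)=\bigwedge_{f\in\Sigma_u}f(v)\qquad\text{for all }u,v\in\Q,\qquad\text{where }\Sigma_u=\Sigma\cap N_u.
\]
\end{assumption}

One can always take $\Sigma=M$. If all $\hom(u,-)$ are continuous, as for finite quantales and for the product and {\L}ukasiewicz t-norms, one can take the set generated by the maps $u\otimes-$ and $\hom(u,-)$. The operations below then amount to finite weighted colimits and limits.

\begin{definition}
A \df{$\Sigma$-algebra} is a set $A$ with constants $\bot,\top$, binary operations $\vee,\wedge$, and a unary operation for each $f\in\Sigma$. We write $\pt A$ for the set of homomorphisms $A\to\Q$. We call $A$ a \df{$\Q$-distributive lattice} if the evaluation map $A\to\Q^{\pt A}$ is injective and its image is closed under uniform limits. In this case $A$ carries the induced uniformity.
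\end{definition}

As before, a hemimorphism is a continuous map preserving $\bot$, $\vee$ and all $u\otimes-$. We denote the category of $\Q$-distributive lattices and homomorphisms by $\DLAT$, and the one with hemimorphisms by $\DLATH$.

\begin{theorem}\label{thm:main}
For every admissible quantale $\Q$, the assignments $X\mapsto CX$ and $r\mapsto Jr$ define an equivalence
\[
J:\PRIEST_\mV\longrightarrow\DLATH^\op.
\]
\end{theorem}
\begin{proof}
Let $X$ be Priestley and let $p\in\pt CX$, with density $\varphi$. For $\psi\in CX$ and $x\in X$,
\[
\varphi(x)\le\bigwedge_{f\in\Sigma_{\psi(x)}}p(f\psi)=\bigwedge_{f\in\Sigma_{\psi(x)}}f(p(\psi))=\hom(\psi(x),p(\psi)).
\]
By Proposition \ref{prop:riesz}, $p$ is a hemimorphism. Thus $\pt CX$ is uniformly equicontinuous, and it contains the evaluations at all points of $X$. Consequently, $CX\to\Q^{\pt CX}$ is a uniform embedding. Its image is closed because $CX$ is complete. So $CX$ is a $\Q$-distributive lattice whose uniformity is the one considered before, and $J$ is fully faithful by Theorem \ref{thm:ff}.

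Let $A$ be a $\Q$-distributive lattice. Since all operations are continuous on $\Q$, the set $X=\pt A$ is closed in $(\Q^\op)^A$, hence a Priestley space. We regard $A$ as a closed subalgebra of $CX$. By definition,
\[
a(y,x)=\bigwedge_{\psi\in A}\hom(\psi(x),\psi(y))=\bigwedge_{\psi\in A}\ \bigwedge_{f\in\Sigma_{\psi(x)}}f\psi(y).
\]
Therefore Lemma \ref{lem:SW} applies to $B_x=A\cap N_x$, and $A=CX$.
\end{proof}

We call $\Q$ \df{local} if $k=\top$ and $u\vee v=k$ implies $u=k$ or $v=k$. All continuous t-norms and the quantales $\Delta$ are local. The following lemma adapts an idea of \citet{Kap47}, who associates points with prime ideals of lattices of continuous functions; see also \citep{Ban83}.

\begin{lemma}\label{lem:prime}
Let $\Q$ be local, $X$ a compact space, and $B$ a lattice of continuous maps $X\to\Q$, under the pointwise operations, which contains all constants. Let $G$ be a prime filter of $B$ which contains no constant $c<k$. Then there is some $x\in X$ such that, for all $\psi\in B$,
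\[
\psi=k\text{ near }x\;\Rw\;\psi\in G\;\Rw\;\psi(x)=k.
\]
\end{lemma}
\begin{proof}
Otherwise, every point has a neighbourhood on which either some $\tau\notin G$ equals $k$, or some $\psi\in G$ is bounded by a constant $c<k$. A finite subcover gives finitely many $\psi_i\in G$, $c_i<k$ and $\tau_l\notin G$ with $\bigwedge_i\psi_i\le\bigvee_ic_i\vee\bigvee_l\tau_l$. This is impossible since $G$ is prime.
\end{proof}

\begin{corollary}\label{cor:functions}
If $\Q$ is admissible and local, then $\PRIEST\simeq\DLAT^\op$. Moreover, the category of coalgebras for $V:\PRIEST\to\PRIEST$ is dually equivalent to the category of $\Q$-distributive lattices $A$ equipped with a hemimorphism $A\to A$, and homomorphisms commuting with these operators.
\end{corollary}
\begin{proof}
Let $Y$ be Priestley and $p\in\pt CY$. Lemma \ref{lem:prime}, applied to $G=p^{-1}(k)$, provides a point $y\in Y$. Let $\psi\in CY$. For $f\in\Sigma_{\psi(y)}$ we get $f(p(\psi))=k$, hence $\psi(y)\le p(\psi)$. For $f\in\Sigma_{p(\psi)}$ we get $f(\psi(y))=k$, hence $p(\psi)\le\psi(y)$. So $p$ is evaluation at $y$. Since $Y$ embeds in $(\Q^\op)^{CY}$, every homomorphism $CY\to CX$ is composition with a unique morphism $X\to Y$. Together with the proof of Theorem \ref{thm:main}, this gives the first equivalence. The second follows as in \citep{HN15}: a coalgebra is an endomorphism in $\PRIEST_\mV$, and a coalgebra homomorphism is a morphism of $\PRIEST$ commuting with these endomorphisms.
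\end{proof}

Let $\Q$ be local. For $f,g\in\Sigma$ we write $f\Subset g$ if $f(u)=k$ implies $g\in\Sigma_u$, for all $u\in\Q$. For $f\Subset g$ and elements $x,y$ of a $\Sigma$-algebra which is a lattice, we define
\[
x\le_{f,g}y\iff fx\le gy\vee(c\otimes\top)\text{ for some }c<k.
\]
We write $x\sim_{f,g}y$ if $x\le_{f,g}y$ and $y\le_{f,g}x$.

\begin{theorem}\label{thm:axioms}
Let $\Q$ be admissible and local. A $\Sigma$-algebra $A$ is a $\Q$-distributive lattice if and only if it satisfies the following conditions.
\begin{enumerate}
\item[(D1)] $A$ is a bounded distributive lattice, the unary operations form an action of the monoid $\Sigma$, and each map $\Sigma\to A$, $f\mapsto fx$ preserves finite suprema and finite infima.
\item[(D2)] $A$ satisfies all equations in two variables which hold in $\Q$.
\item[(D3)] If $x\le_{f,g}y$ for all $f\Subset g$, then $x\le y$.
\item[(D4)] Let $(x_i)$ be a net such that, for all $f\Subset g$, $x_i\sim_{f,g}x_l$ for all sufficiently large $i,l$. Then there is some $x\in A$ such that, for all $f\Subset g$, $x_i\sim_{f,g}x$ for all sufficiently large $i$.
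\end{enumerate}
If $\Q$ is totally ordered, then \textup{(D2)} can be replaced by
\begin{enumerate}
\item[(D2$'$)] $f(x\vee y)=fx\vee fy$ and $f(x\wedge y)=fx\wedge fy$, for all $f\in\Sigma$.
\end{enumerate}
If $\Q$ is finite, then \textup{(D4)} can be omitted.
\end{theorem}
\begin{proof}
Consider first a subalgebra $A$ of a power $\Q^I$. It satisfies (D1) and (D2), and also (D2$'$) if $\Q$ is totally ordered. We show that it satisfies (D3) and that the relations $\sim_{f,g}$ form a subbasis of its uniformity. It then follows that (D4) holds exactly when $A$ is closed in $\Q^I$, which is automatic for finite $\Q$.

Let $u\not\le v$ in $\Q$. Choose $g\in\Sigma_u$ with $g(v)\ne k$. The closed sets $f^{-1}(k)$, for $f\in\Sigma_u$, form a codirected family with intersection $\up u$, and $\up u$ lies in the interior of $g^{-1}(k)$. By compactness, $f\Subset g$ for some $f\in\Sigma_u$. Thus $f(u')=k\ne g(v')$ for all $(u',v')$ near $(u,v)$. On the other hand, since $\Q$ is local, $x\le_{f,g}y$ and $f(x(i))=k$ imply $g(y(i))=k$. This proves (D3). Given a basic entourage $E$, cover the complement of its interior by finitely many such neighbourhoods or their mirror images. If $x\sim_{f,g}y$ for the corresponding finitely many pairs $f\Subset g$, then $x$ and $y$ are everywhere $E$-close.

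Conversely, let $f\Subset g$. Every element of $\Q$ has an open neighbourhood on which either $g=k$ or $f$ is bounded by a constant below $k$. Take a finite subcover, let $c<k$ be the supremum of the constants involved, and choose an entourage $E$ such that any two $E$-close elements lie in a common member of the subcover. Then $f(u)\le g(v)\vee c$ for all $(u,v)\in E$. Hence $\sim_{f,g}$ is an entourage of $A$.

It remains to show that $\pt A$ separates the elements of every algebra $A$ satisfying (D1), (D3) and either (D2) or, for totally ordered $\Q$, (D2$'$). Let $F$ be a prime filter of $A$ containing no element $c\otimes\top$ with $c<k$. We call $u\in\Q$ a \emph{value} of $x\in A$ if, for all $h\in\Sigma$,
\[
h\in\Sigma_u\;\Rw\;hx\in F\;\Rw\;h(u)=k.
\]
By (D1) and Lemma \ref{lem:prime}, applied to $B=\Sigma$ and $G=\{h\mid hx\in F\}$, every $x$ has a value. If $u$ and $v$ are values of $x$, then $h(v)=k$ for all $h\in\Sigma_u$, so $u\le v$; by symmetry, $u=v$. Denote the value of $x$ by $p(x)$. For $f\in\Sigma$, the element $f(p(x))$ is a value of $fx$, since $h\in\Sigma_{f(u)}$ implies $hf\in\Sigma_u$. Hence $p$ preserves the unary operations and, by (D1), also $\bot$ and $\top$.

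Let $x,y\in A$. Under (D2), let $B$ be the lattice of binary term functions $\Q^2\to\Q$. Then $t\mapsto t(x,y)$ is a well-defined lattice homomorphism $B\to A$, and Lemma \ref{lem:prime}, applied to the preimage of $F$, gives a point $(u,v)\in\Q^2$. For every $t\in B$, the element $t(u,v)$ is a value of $t(x,y)$. So $p(x)=u$, $p(y)=v$, $p(x\vee y)=u\vee v$ and $p(x\wedge y)=u\wedge v$. Under (D2$'$), with $\Q$ totally ordered, we may assume $u=p(x)\le p(y)=v$. Then $\Sigma_u\subseteq\Sigma_v$ and
\begin{align*}
h\in\Sigma_v&\;\Rw\;h(x\vee y)=hx\vee hy\in F\;\Rw\;h(v)=k,\\
h\in\Sigma_u&\;\Rw\;h(x\wedge y)=hx\wedge hy\in F\;\Rw\;h(u)=k.
\end{align*}
In both cases, $p\in\pt A$.

Finally, let $x\not\le y$. By (D3), there are $f\Subset g$ such that $fx$ is not in the ideal generated by the directed set $\{gy\vee(c\otimes\top)\mid c<k\}$. Choose a prime filter $F$ containing $fx$ and disjoint from this ideal. For the associated $p$ we have $f(p(x))=k$, hence $g\in\Sigma_{p(x)}$; but $g\notin\Sigma_{p(y)}$ since $gy\notin F$. Therefore $p(x)\ne p(y)$.
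\end{proof}

For $\Q=2$, the set $\Sigma$ consists of the identity and the two constants, and the axioms describe bounded distributive lattices.

\section{Tensor products}

We return to an arbitrary quantale satisfying Assumption \ref{ass:Q} and extend the monoidal part of \citep{HN15}. The argument given there decomposes a compact open set into finitely many rectangles. Here we only have approximations by such decompositions, and we use densities to construct the required map.

For $\Q$-spaces $(X,a)$ and $(Y,b)$, let $X\otimes Y$ be the product space $X\times Y$ with the structure $((x,y),(x',y'))\mapsto a(x,x')\otimes b(y,y')$. A map $CX\times CY\to CZ$ is a \df{bimorphism} if it is a hemimorphism in each variable separately. An example is
\[
\boxtimes:CX\times CY\to C(X\otimes Y),\qquad(\psi\boxtimes\chi)(x,y)=\psi(x)\otimes\chi(y).
\]

\begin{lemma}\label{lem:dense}
If $X$ and $Y$ are completely regular, then so is $X\otimes Y$, and the finite suprema of maps $\psi\boxtimes\chi$ are dense in $C(X\otimes Y)$.
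\end{lemma}
\begin{proof}
The set $\{n\boxtimes m\mid n\in N_x,\ m\in N_y\}$ is a codirected subset of $N_{(x,y)}$ whose infimum is $(x',y')\mapsto a(x',x)\otimes b(y',y)$. This proves the first claim, and Lemma \ref{lem:SW} gives the second.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $X$, $Y$ and $Z$ be completely regular. For every bimorphism $B:CX\times CY\to CZ$ there is a unique hemimorphism $\bar B:C(X\otimes Y)\to CZ$ with $\bar B(\psi\boxtimes\chi)=B(\psi,\chi)$ for all $\psi$ and $\chi$.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:dense}. For $z\in Z$ and $x\in X$, the map
\[
B_{z,x}:CY\to\Q,\quad\chi\mapsto\bigwedge_{n\in N_x}B(n,\chi)(z)
\]
is a pointwise limit of hemimorphisms, hence a hemimorphism. So $B_{z,x}=\langle-,\beta_z(x,-)\rangle$ for some $\beta_z(x,-)\in VY$. For fixed $\chi$, the map $x\mapsto B_{z,x}(\chi)$ is the density of $B(-,\chi)(z)$. By Proposition \ref{prop:riesz},
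\[
B(\psi,\chi)(z)=\bigvee_x\psi(x)\otimes B_{z,x}(\chi)=\langle\psi\boxtimes\chi,\beta_z\rangle.
\]
Define $\bar B:C(X\otimes Y)\to\Q^Z$ by $\bar B(\theta)(z)=\langle\theta,\beta_z\rangle$. This map is finitely cocontinuous, and it is uniformly continuous by Lemma \ref{lem:dini}(4). It sends the dense subset of Lemma \ref{lem:dense} into the closed subset $CZ$ of $\Q^Z$, and therefore takes all its values in $CZ$.
\end{proof}

For $r:X\kto X'$ and $s:Y\kto Y'$ in $\DIST$, put $(r\otimes s)((x,y),(x',y'))=r(x,x')\otimes s(y,y')$. Then $(r\otimes s)((x,y),-)\in V(X'\otimes Y')$ and
\begin{equation}\label{eq:nat}
J(r\otimes s)(\psi\boxtimes\chi)=Jr(\psi)\boxtimes Js(\chi).
\end{equation}
The density argument at the end of the last proof shows that $r\otimes s$ is a continuous distributor. Since $\otimes$ distributes over suprema, this construction is functorial. With the usual bijections between products of sets, it makes $\DIST$ a symmetric monoidal category with unit $1$.

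If $k=\top$, then $X\otimes Y$ is separated whenever $X$ and $Y$ are. In general, the image $\bar Z$ of a completely regular space $Z$ in $(\Q^\op)^{CZ}$ is Priestley, and composition with the surjection $Z\to\bar Z$ is a uniform isomorphism $C\bar Z\to CZ$. For admissible $\Q$, Theorem \ref{thm:ff} gives $Z\simeq\bar Z$ in $\DIST$. So the inclusion of $\PRIEST_\mV$ in $\DIST$ is an equivalence, along which we transport the monoidal structure.

\begin{theorem}\label{thm:monoidal}
Let $\Q$ be admissible. Any two objects of $\DLATH$ have a tensor product representing bimorphisms, and $J:\PRIEST_\mV\to\DLATH^\op$ is a symmetric monoidal equivalence. In particular, $J(X\otimes Y)\simeq JX\otimes JY$.
\end{theorem}
\begin{proof}
Existence and the isomorphism follow from Theorems \ref{thm:main} and \ref{thm:tensor}, and naturality is \eqref{eq:nat}. The images under $J$ of the associativity, symmetry and unit isomorphisms are the canonical ones on $\boxtimes$-products, and this determines them by Lemma \ref{lem:dense}.
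\end{proof}

Combining this with Theorems \ref{thm:adm}, \ref{thm:auto} and \ref{thm:axioms}, we obtain:

\begin{corollary}
Let $\Q$ be $[0,1]$ with a continuous t-norm, or the associated quantale $\Delta$. The category of all separated $\Q$-spaces and continuous distributors is dually equivalent to the category of $\Sigma$-algebras satisfying \textup{(D1)--(D4)} and maps preserving finite suprema and the action of $\Q$. Under this duality, $X\otimes Y$ represents the maps which preserve these operations in each variable. In particular, binary operators of this kind on $CX$ correspond bijectively to continuous distributors $X\kto X\otimes X$.
\end{corollary}

\begin{remark}\label{rem:open}
Three questions are not settled here. Example \ref{ex:notfaithful} shows that Theorem \ref{thm:main} needs some hypothesis on $\Q$, but we have not shown that bijectivity of $j_X$ for all Priestley spaces forces admissibility. For non-metrisable $\Q$, Theorem \ref{thm:adm} characterises admissibility only when $k$ and $e$ are joined by a path. Finally, for non-local $\Q$ our description of the dual algebras still refers to homomorphisms into $\Q$.
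\end{remark}

\end{document}
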